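\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\oS}{\overline{S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}

\begin{document}
\title[Additivity fails for almost every alternating knot]{Additivity of unknotting number fails for almost every alternating knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot $J$ is a symbiont of a knot $K$ if their unknotting numbers satisfy $u(K\#J)<u(K)+u(J)$. We prove that the proportion of prime alternating knots of crossing number $n$ with no symbiont is $O(n^{-1/2})$, and that the same holds for knot diagrams with $n$ crossings. For these two ways of counting, this confirms a prediction of Brittenham and Hermiller. The typical saving is at least of order $\sqrt n$. Moreover, one fixed knot and its mirror image supply symbionts for all but an arbitrarily small proportion of these knots.
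\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{unknotting number} $u(K)$ of a knot $K\subset S^3$ is the least number of crossing changes that turn $K$ into the unknot, with isotopy allowed between changes. The \emph{Gordian distance} $d(K,K')$ is the least number that turn $K$ into $K'$. A connected sum can be unknotted one summand at a time, so the \emph{gap}
\[
\Delta(K,J)=u(K)+u(J)-u(K\#J)
\]
is never negative. It was long expected to vanish always \cite[Problem 1.69(B)]{kirby}, and Scharlemann \cite{scharlemann} proved that it vanishes when $u(K)=u(J)=1$. Brittenham and Hermiller \cite{bh1} overturned this expectation. Writing $\overline K$ for the mirror image of $K$, they showed that
\begin{equation}\label{eq:bh}
u(7_1\#\overline{7_1})\le 5,\qquad\text{although}\qquad u(7_1)=u(\overline{7_1})=3 .
\end{equation}

Is this a peculiarity of a few knots, or is it how knots normally behave? Following \cite{bh2}, call $J$ a \emph{symbiont} of $K$ if $\Delta(K,J)>0$. Section 4 of \cite{bh1} asks whether some non-trivial knot has no symbiont, and the sequel proposes an answer.

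\begin{conjecture}[{\cite[Conjecture 5.1]{bh2}}]\label{conj:symb}
Every non-trivial knot has a symbiont.
\end{conjecture}

Symbionts for $4_1$ and $5_1$ were found in \cite{bh2}, and Dai, Hayman, Juh\'asz and Morellato \cite{dhjm} recovered further examples by machine learning. Dranowski, Kabkov and Tubbenhauer \cite{dkt} found symbionts for the trefoil, and from these obtained symbionts for all non-trivial positive braid knots.

Brittenham and Hermiller also predicted \cite[Section 5]{bh2} that, as crossing number grows, most knots will have symbionts. Their reason was that a knot inherits the symbionts of every knot in a minimal unknotting sequence for it \cite[Lemma 4.1]{bh2}, and that such sequences should usually pass through $3_1$ or $4_1$. The difficulty with this route is that it requires the exact value of $u(K)$. No method is known that finds this value for a typical large knot.

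We prove the prediction for two natural ways of counting knots, without finding $u(K)$. Let $\cA_n$ be the set of prime alternating knots of crossing number $n$. Let $\cD_n$ be the set of knot diagrams on $S^2$ with $n$ crossings, a base point and a direction of travel, up to orientation-preserving homeomorphism of $S^2$. We apply knot invariants to a diagram through the knot it represents. Let $S_k$ be the connected sum of $k$ copies of $7_1$, with $S_0$ the unknot.

\begin{theorem}\label{thm:main}
There is a constant $C$ with the following property. For all integers $n\ge3$, $k\ge1$ and $\gamma\ge0$, the proportion of $K\in\cA_n$ that satisfy both
\[
\Delta(K,S_k)\le\gamma\qquad\text{and}\qquad \Delta(K,\oS_k)\le\gamma
\]
is at most
\[
C\,(\gamma+1)\Bigl(\frac1k+\frac1{\sqrt n}\Bigr).
\]
The same holds with $\cD_n$ in place of $\cA_n$.
\end{theorem}

In $\cA_n$ knots are unoriented and mirror images are distinguished. Changing either convention alters $C$ by a bounded factor. Since $7_1$ is invertible, the sums in the theorem do not depend on orientations.

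Taking $k=\lceil\sqrt n\,\rceil$ gives the following.

\begin{corollary}\label{cor:most}
In both $\cA_n$ and $\cD_n$, the proportion with no symbiont is $O(n^{-1/2})$. If $\gamma_n=o(\sqrt n)$, then the proportion with a symbiont of gap greater than $\gamma_n$ tends to $1$.
\end{corollary}

The symbionts can be chosen prime, and they can be chosen in advance.

\begin{corollary}\label{cor:fixed}
For every $\varepsilon>0$ and $\gamma\ge0$ there is a prime alternating knot $P$ with the following property. For all large $n$, all but a proportion $\varepsilon$ of the $K$ in $\cA_n$, and of the $K$ in $\cD_n$, satisfy
\[
u(K\#J)<u(K)+u(J)-\gamma
\]
for at least one of $J=P$ and $J=\overline P$.
\end{corollary}

For diagrams, even the original knot of \cite{bh1} goes a long way.

\begin{theorem}\label{thm:half}
The knot $7_1$ is a symbiont for a proportion at least $\frac12-O(n^{-1/2})$ of $\cD_n$.
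\end{theorem}

The starting point is an observation that applies to every knot.

\begin{proposition}\label{prop:all}
For every knot $K$, at most one of the knots $K\#S_j$, $j\ge0$, has no symbiont. Consequently, when all knots are ordered by crossing number, those with a symbiont have positive upper density.
\end{proposition}

These results fall short of Conjecture \ref{conj:symb}, which remains open. We also do not obtain density one among all prime knots counted by crossing number, and we do not settle the question in \cite{bh1} of whether $u(K\#J)\ge u(K)$ always holds.

The proof compares a knot with many nearby knots. A typical knot contains many copies of a local pattern, each of which can be switched between two states. We show that two knots which are both nearly additive with $S_k$ and $\oS_k$ cannot differ by a moderately long run of switches in one direction. A Sperner-type count then shows that such knots are rare.

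Two of the tools are borrowed. This use of the Boolean lattice goes back to Erd\H os's work on the Littlewood--Offord problem \cite{erdos}. The abundance of patterns is proved by the insertion method used for planar maps by Bender, Gao and Richmond \cite{bgr} and for knot diagrams by Chapman \cite{chapman}. Their results descend from the pattern theorem of Kesten \cite{kesten}, which Sumners and Whittington \cite{sw} applied to knotting. For $\cA_n$ we must carry the method out on flype classes of one-component diagrams. Our only input from the recent work on non-additivity is \eqref{eq:bh}.

Section \ref{sec:cube} proves the basic inequalities, Proposition \ref{prop:all} and the counting lemma. Section \ref{sec:diagrams} treats diagrams. Section \ref{sec:alt} treats alternating knots and deduces Corollary \ref{cor:fixed}. Section \ref{sec:road} discusses what is left open.

\section{Proofs of Proposition \ref{prop:all} and the counting lemma}\label{sec:cube}

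The signature of $7_1$ is $\pm6$. Signature is additive and satisfies $|\sigma|\le2u$ \cite{murasugi65}. Together with \eqref{eq:bh}, this gives
\begin{equation}\label{eq:input}
u(S_m)=u(\oS_m)=3m,\qquad u(S_m\#\oS_m)\le5m .
\end{equation}

\begin{lemma}\label{lem:ineq}
Let $K,K',J,J'$ be knots and let $m\ge0$.
\begin{enumerate}
\item[(a)] $\Delta(K,S_m)$ and $\Delta(K,\oS_m)$ are non-decreasing in $m$.
\item[(b)] $|\Delta(K,J)-\Delta(K,J')|\le2\,d(J,J')$.
\item[(c)] $\Delta(K,S_m)+\Delta(K\#S_m,\oS_m)\ge m$.
\item[(d)] If $d(K'\#\oS_m,\,K\#S_m)\le r$, then
$\Delta(K,S_m)+\Delta(K',\oS_{2m})\ge m-2r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) One more summand raises $u(S_m)$ by exactly $3$ and raises $u(K\#S_m)$ by at most $3$. The mirror case is the same.

(b) Replacing $J$ by $J'$ changes each of $u(J)$ and $u(K\#J)$ by at most $d(J,J')$.

(c) The left side equals $u(K)+6m-u(K\#S_m\#\oS_m)$, which is at least $m$ by \eqref{eq:input}.

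(d) The hypothesis gives
\[
u(K)+3m-\Delta(K,S_m)=u(K\#S_m)\le u(K')+3m+r .
\]
It also gives $d(K'\#\oS_{2m},\,K\#S_m\#\oS_m)\le r$, and so
\[
u(K')+6m-\Delta(K',\oS_{2m})=u(K'\#\oS_{2m})\le u(K)+5m+r .
\]
Add the two inequalities. The unknown quantities $u(K)$ and $u(K')$ cancel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:all}]
If $j<j'$, apply Lemma \ref{lem:ineq}(c) to $K\#S_j$ with $m=j'-j$. It shows that one of $K\#S_j$ and $K\#S_{j'}$ has a symbiont.

Let $\nu_n$ be the number of knots with at most $n$ crossings. Send such a knot $K$ to itself if it has a symbiont, and to $K\#7_1$ otherwise. By uniqueness of prime decomposition this map is at most two-to-one. So at least $\nu_n/2$ knots with at most $n+7$ crossings have a symbiont. Since $\nu_n$ grows at most exponentially, $\nu_{n+7}/\nu_n$ is bounded along a subsequence.
\end{proof}

Call a knot \emph{$(k,\gamma)$-additive} if it satisfies both inequalities of Theorem \ref{thm:main}.

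Let $\ell>2r\ge0$ be integers. An \emph{$(\ell,r)$-cube} of dimension $N$ is a family of knots $K_A$, indexed by the subsets $A$ of $\{1,\dots,N\}$, such that
\begin{equation}\label{eq:cube}
d(K_B\#\oS_{\ell j},\,K_A\#S_{\ell j})\le rj
\qquad\text{whenever } A\subset B \text{ and } |B\setminus A|=j .
\end{equation}
Informally, enlarging $A$ by one element trades $\ell$ copies of $\overline{7_1}$ for $\ell$ copies of $7_1$, up to an error of $r$ crossing changes.

We use the theorem of de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{btk}: the subsets of $\{1,\dots,N\}$ can be partitioned into $\binom N{\lfloor N/2\rfloor}$ chains, in each of which consecutive members differ by one element. The number of chains is at most $2^N/\sqrt N$.

\begin{lemma}\label{lem:cube}
In an $(\ell,r)$-cube of dimension $N\ge1$, the proportion of subsets $A$ for which $K_A$ is $(k,\gamma)$-additive is at most
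\[
(2\gamma+1)\Bigl(\frac{2\ell}k+\frac1{\sqrt N}\Bigr).
\]
\end{lemma}

\begin{proof}
Suppose that $A\subset B$, that $j=|B\setminus A|\le k/(2\ell)$, and that $K_A$ and $K_B$ are both $(k,\gamma)$-additive. Parts (a) and (d) of Lemma \ref{lem:ineq} give
\[
2\gamma\ \ge\ \Delta(K_A,S_{\ell j})+\Delta(K_B,\oS_{2\ell j})\ \ge\ (\ell-2r)j\ \ge\ j .
\]
Cut each chain of the partition into blocks of $w=\lfloor k/(2\ell)\rfloor+1$ consecutive members, with possibly one shorter block at the end. By the inequality above, a block contains at most $2\gamma+1$ sets $A$ for which $K_A$ is $(k,\gamma)$-additive. There are at most $2^N/w+2^N/\sqrt N$ blocks, and $w>k/(2\ell)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:half} for diagrams}\label{sec:diagrams}

A diagram in $\cD_n$ is determined by its \emph{Gauss word}. This lists the crossings in the order they are met, together with their signs and the over/under information.

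A \emph{factor} is a string of consecutive letters. It is \emph{closed} if it contains both occurrences of each of its letters. A closed factor records a connected summand, and it may be deleted. The Gauss word of any based knot diagram may be inserted as a closed factor in any of the $2n+1$ gaps.

Let $W^+$ be the word of the standard diagram of $7_1$. By changing crossings, obtain from it a word $W^-$ for $\overline{7_1}$ and a word $W^0$ for the unknot. All three have the form $c_1\cdots c_7c_1\cdots c_7$, which has no non-empty proper closed factor. The intersection of two closed factors is closed. Hence distinct occurrences of these words in a Gauss word are disjoint.

Write $d_n=|\cD_n|$. There are at most $12^n$ rooted $4$-regular plane graphs with $n$ vertices \cite{tutte}, so $d_n\le24^n$. Concatenating words gives $d_{n+m}\ge d_nd_m$. By Fekete's lemma, $\mu=\lim d_n^{1/n}$ exists and is finite.

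Let $f_n$ count the words in $\cD_n$ with no occurrence of $W^+$. Take such a word and insert $W^+$ into $j$ distinct gaps. The inserted copies are the only occurrences of $W^+$ in the result, so the word and the gaps can be recovered. Thus
\[
f_n\binom{2n+1}{j}\le d_{n+7j}.
\]
Take $j=\lfloor\theta n\rfloor$ with $0<\theta<\mu^{-7}$, and use $\binom Mj\ge(M/j)^j$. This yields
\begin{equation}\label{eq:rareD}
\limsup f_n^{1/n}\le\mu\,(\mu^7\theta)^\theta<\mu .
\end{equation}

Now fix $W\in\{W^-,W^0\}$. Group together the words that differ only by exchanging occurrences of $W$ and $W^+$. A word with $N$ such occurrences lies in a class of exactly $2^N$ words. We index the class by the set $A$ of occurrences equal to $W^+$.

Each class has exactly one member with no $W^+$. So the classes with $N\le\delta n$ contain at most $2^{\delta n}f_n$ words in all. By \eqref{eq:rareD}, we can fix $\delta>0$ so that this is an exponentially small proportion of $\cD_n$. It is therefore enough to prove our estimates in each class with $N>\delta n$.

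\begin{proof}[Proof of Theorem \ref{thm:main} for $\cD_n$]
Take $W=W^-$. If $A\subset B$ and $|B\setminus A|=j$, then $K_B\#\oS_j=K_A\#S_j$. So each class is a $(1,0)$-cube, and Lemma \ref{lem:cube} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Take $W=W^0$, and partition each class into chains as in Section \ref{sec:cube}. Consecutive members of a chain represent knots $K$ and $K\#7_1$. By Lemma \ref{lem:ineq}(c), either $7_1$ is a symbiont of the first or $\overline{7_1}$ is a symbiont of the second.

There are at least $2^N(1-N^{-1/2})$ consecutive pairs. A diagram is the first member of at most one pair, and the second member of at most one. Hence the proportion of $\cD_n$ with symbiont $7_1$ and the proportion with symbiont $\overline{7_1}$ add up to at least $1-O(n^{-1/2})$. Changing all crossings is a bijection of $\cD_n$, and it shows that these two proportions are equal.
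\end{proof}

\section{Proofs of Theorem \ref{thm:main} for alternating knots and Corollary \ref{cor:fixed}}\label{sec:alt}

A prime knot has no summands to exchange, so we will hide the copies of $7_1$ behind a clasp. We must also count knots rather than diagrams, and this means controlling flypes.

\subsection{Alternating diagrams}

For a set $Y$ of crossings in a diagram, let $e(Y)$ be the number of edges leaving $Y$. Call a knot diagram on $S^2$ with at least three crossings \emph{tight} if it is alternating and $e(Y)\ge4$ for every non-empty proper set $Y$. These are the reduced prime alternating diagrams.

A \emph{tangle} in a tight diagram is a set $Y$ with $e(Y)=4$. It fills a disk with four ends, called NW, NE, SE and SW. A \emph{flype} is given by a partition of the crossings into a single crossing $c$ and two tangles $R$ and $R'$. It turns $R$ over and moves $c$ to the other side of $R$. Using $R'$ instead of $R$ gives the same result, up to turning the whole diagram over. We allow this last operation as well, since it is an isotopy.

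We use two standard results.

\begin{enumerate}
\item[(T)] A knot lies in $\cA_n$ if and only if it has a tight diagram with $n$ crossings \cite{kauffman,menasco,murasugi87,thistlethwaite}. Two tight diagrams represent the same knot if and only if they are related by flypes and orientation-preserving homeomorphisms of $S^2$ \cite{mt}.
\item[(D)] A tangle with at least two crossings decomposes in exactly one of the following ways \cite{conway,st}.
\begin{itemize}
\item It is a horizontal or vertical sum of at least two tangles, none of which is a sum in that same direction.
\item It is obtained by placing tangles at the vertices of a basic polyhedron from which one vertex has been deleted.
\end{itemize}
Iterating gives a tree of tangles whose leaves are the crossings. Every subtangle is a node of this tree or a sum of consecutive summands of a node.
\end{enumerate}

By (D), a flype inside a tangle moves a crossing which is a summand of some sum past other summands of that sum, and turns those summands over. If the crossings are labelled, the nodes of the tree are unchanged as sets of labels.

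The function $e$ is submodular:
\[
e(Y\cap Z)+e(Y\cup Z)\le e(Y)+e(Z).
\]
It follows that the condition $e\ge4$ is preserved when a tangle is collapsed to a crossing. It is also preserved when a crossing is replaced by a four-ended diagram all of whose non-empty sets of crossings have $e\ge4$.

Finally, every knot projection carries exactly two alternating diagrams, and they are mirror images. So we may build projections first and make them alternating afterwards.

\subsection{The pattern}

Delete one crossing from the six-crossing projection of the Borromean rings. This leaves a five-crossing tangle. It consists of a NW--SE arc, a NE--SW arc, and a circle surrounding the point where the arcs cross.

Let $H$ be the horizontal sum of seventeen vertical columns of seven crossings and one vertical column of two crossings. Replace the crossing nearest to the NW end by $H$, and call the resulting projection $X$. It has $125$ crossings.

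The strands of $H$ do not join opposite ends, so $H$ splices the circle into the NW--SE arc. Thus $X$ has no closed component. It has a \emph{first strand} running from NW to SE and a second strand running from NE to SW.

A homeomorphism of the disk preserving $X$ must preserve $H$, and hence must fix the NW and SE ends. It cannot exchange the other two ends, because $H$ is a horizontal sum and not a vertical one. So it fixes all four ends.

A \emph{cell} in a tight diagram is a tangle whose projection is homeomorphic to $X$, with either orientation of the disk. By the previous paragraph, the ends of a cell are canonically labelled. In particular it has a well-defined directed first strand.

In a cell, change one crossing in the short column of $H$. This turns $H$ into two unlinked arcs, one of which carries a local knot $S_{17}$ or $\oS_{17}$. Call the cell \emph{positive} in the first case and \emph{negative} in the second.

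The two strands cross three times, so at most three more changes put the first strand above the second. Apart from the local knot, the first strand crosses itself only once and the second not at all. We conclude:
\begin{enumerate}
\item[($*$)] At most four crossing changes turn a cell into a single crossing, with the first strand on top, carrying the local knot $S_{17}$ if the cell is positive and $\oS_{17}$ if it is negative.
\end{enumerate}

To \emph{switch} a cell, reflect it in the plane through its NW and SE ends that is perpendicular to the plane of the diagram. This reverses its sign. It preserves the direction and ends of the first strand, and it preserves the single crossing in ($*$).

At two opposite ends of an alternating tangle, the nearest crossings are both overpasses or both underpasses. Hence switching keeps the diagram alternating. So it takes a tight knot diagram to a tight knot diagram with the same number of crossings.

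\begin{lemma}\label{lem:cells}
In a tight diagram with more than $250$ crossings, distinct cells are disjoint. Every flype either carries all the cells rigidly to cells, or takes place inside one cell and leaves the diagram unchanged.
\end{lemma}

\begin{proof}
Say that two sets of crossings \emph{cross} if they divide the set of all crossings into four non-empty parts. Suppose a tangle $Y$ crossed a cell $Z$. By submodularity, $Z\cap Y$ and $Z\setminus Y$ would both be tangles. By (D), each would lie within one of the five polyhedral vertices of $X$. This is impossible, since together they make up $Z$. So no tangle crosses a cell.

Two distinct cells have the same size, so neither contains the other. They do not cover the diagram and they do not cross. Hence they are disjoint.

Consider a flype $(c,R,R')$ and a cell $Z$. Suppose first that $c\notin Z$. If $Z$ met both $R$ and $R'$, then, crossing neither, it would contain both. The diagram is too large for that. So $Z$ lies in $R$ or in $R'$, and the flype carries it rigidly.

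Suppose instead that $c\in Z$. If $Z$ contained neither $R$ nor $R'$, then, crossing neither, it would be disjoint from both. This would give $Z=\{c\}$. So $Z$ contains one of them, and the flype takes place inside $Z$. The only sums in $X$ having a single crossing as a summand are the columns, and they consist entirely of single crossings. So the diagram is unchanged.
\end{proof}

From now on, let $n>250$. By (T) and Lemma \ref{lem:cells}, the numbers of positive and of negative cells are invariants of a knot in $\cA_n$. Switching commutes with flypes, and it neither creates nor destroys other cells.

A \emph{rooted knot} is a flype class of tight diagrams with one distinguished cell, the \emph{root}. A knot with $N$ cells gives at most $N$ rooted knots. We may always choose flypes so that they leave the root untouched. So if two diagrams give the same rooted knot, and we place them so that the roots coincide, then the tangles complementary to the roots are related by flypes that fix the four ends.

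\subsection{Most alternating knots contain many cells}

Put $a_n=|\cA_n|$.

\begin{lemma}\label{lem:growth}
The limit $\lambda=\lim a_n^{1/n}$ exists, and $1<\lambda\le12$.
\end{lemma}

\begin{proof}
The bound of \cite{tutte} gives $a_n\le2\cdot12^n$.

Fix $m\ge3$. For $K\in\cA_m$, delete one crossing from a tight diagram of $K$. What remains has no closed component, and its strands do not join opposite ends. Place it so that the strands join NW to NE and SW to SE. Stack it on top of a column of two crossings, and call the resulting projection $R(K)$.

Then $R(K)$ is a vertical sum with $m+1$ crossings and the same pairing of ends. Up to mirror image, $K$ is recovered by gluing a fixed rational tangle to the alternating tangle with projection $R(K)$. Rational tangles are unchanged by being turned over. So $R(K)$, up to flypes and turning over, determines $K$ up to mirror image.

Given a large $n$, put $j=\lfloor(n-127)/(m+1)\rfloor$. For $K_1,\dots,K_j\in\cA_m$, form the numerator closure of the horizontal sum
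\[
X+R(K_1)+\dots+R(K_j)+F .
\]
Here $F$ is a fixed filler that brings the number of crossings to $n$. It consists of an even number of single crossings, together with the three-crossing rational tangle $2/3$ if parity requires it. The strands of the whole sum join opposite ends, so the closure has one component. Make it alternating with $X$ positive. The result is a tight diagram, which we root at $X$.

By (D), flypes preserve the order of those summands that are not single crossings. So the rooted knot determines each $K_i$ up to mirror image. A knot gives at most $n$ rooted knots, and therefore $n\,a_n\ge(a_m/2)^j$. Thus
\[
\liminf a_n^{1/n}\ge(a_m/2)^{1/(m+1)}
\]
for every $m$. It follows that the limit exists. It exceeds $1$ because $a_7>2$.
\end{proof}

Let $D$ be a tight knot diagram with a chosen crossing $c_0$, and let $Y$ be the tangle complementary to $c_0$. Call two crossings of $Y$ \emph{twins} if they are equal, or if they are summands of the same sum in the tree of $Y$.

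\begin{lemma}\label{lem:rigid}
Suppose that a sequence of flypes inside $Y$, fixing its ends, returns the same tangle diagram. Then the induced permutation of the crossings preserves each class of twins.
\end{lemma}

\begin{proof}
Label the crossings, and carry the labels along through the flypes. Travel along the knot from $c_0$ in a fixed direction. At each node of the tree, consider the children other than single crossings which are summands of a sum. Order these children by the time at which the knot first enters them.

We claim that no flype changes these orders. Let $c$ be the crossing that moves. Once $c$ is erased, the sequences of labels met before and after the flype are the same. So it suffices to show that each passage through one of the ordered children meets a crossing other than $c$.

If the child is a single crossing, then it is not a summand of a sum, so it is not $c$. Suppose the child has at least two crossings. A strand meeting only $c$, and meeting it twice, would form a loop edge. A strand meeting only $c$ at most once would cut off a non-empty set of crossings with $e\le2$. Tightness excludes both. This proves the claim.

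The induced permutation is therefore an automorphism of the tree which preserves all these orders. Working down from the top of the tree, it fixes every node, except that it may permute the single crossings which are summands of a common sum.
\end{proof}

\begin{proposition}\label{prop:pattern}
There is $\delta>0$ such that the knots with at most $\delta n$ cells form an exponentially small proportion of $\cA_n$.
\end{proposition}

\begin{proof}
Let $b_n$ count the knots in $\cA_n$ with no positive cell. Every knot is obtained from one of these by switching some of its cells. So at most $2^{\delta n}b_n$ knots have at most $\delta n$ cells. By Lemma \ref{lem:growth}, it is enough to prove that
\begin{equation}\label{eq:rareA}
\limsup b_n^{1/n}<\lambda .
\end{equation}

For each knot $K$ counted by $b_n$, fix a tight diagram $D$ and a crossing $c_0$. Let $t(K)$ be the number of classes of twins.

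\smallskip\noindent\emph{Knots with few classes.} Flypes gather each class into a single row or column of crossings. So $K$ arises from a $4$-regular plane graph with $t(K)+1$ vertices by replacing each vertex with a row or a column. The number of knots with $t(K)<\eta n$ is therefore at most
\[
\sum_{v\le\eta n+1}2\cdot24^v\binom nv .
\]
Since $\lambda>1$, we can fix $\eta>0$ so small that this quantity has exponential growth rate less than $\lambda$.

\smallskip\noindent\emph{Knots with many classes.} Let $b_n'$ count the remaining knots, for which $t(K)\ge\eta n$. For each of them choose one representative of every class of twins. For each representative, and for $c_0$, fix a way to replace that crossing by a positive cell. This is possible because we can insert $X$ so as to keep the diagram alternating, and then switch it if necessary.

For a set $A$ of $j$ representatives, let $D_A$ be the diagram obtained by replacing $c_0$ and all members of $A$. Root it at the cell replacing $c_0$. It is a tight knot diagram with $n+124(j+1)$ crossings. Its positive cells are exactly the $j+1$ inserted ones. Indeed, any other would be disjoint from them by Lemma \ref{lem:cells}, and so would be a positive cell of $D$.

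Suppose that $(K,A)$ and $(K',A')$ give the same rooted knot. Collapse the positive cells back to crossings throughout the connecting sequence of flypes. By Lemma \ref{lem:cells} we obtain a sequence of flypes between the chosen diagrams of $K$ and $K'$. So $K=K'$, and the two chosen diagrams and root cells agree. The collapsed sequence can then be taken to lie inside the tangle complementary to $c_0$ and to fix its ends, and it carries $A$ to $A'$. By Lemma \ref{lem:rigid}, $A=A'$.

Each of the resulting knots has $j+1$ positive cells, so it accounts for at most $j+1$ of these rooted knots. Hence
\[
b_n'\binom{\lceil\eta n\rceil}{j}\le(j+1)\,a_{n+124(j+1)} .
\]
Take $j=\lfloor\theta n\rfloor$ with $0<\theta<\eta\lambda^{-124}$. We obtain
\[
\limsup(b_n')^{1/n}\le\lambda\,(\lambda^{124}\theta/\eta)^\theta<\lambda ,
\]
and this proves \eqref{eq:rareA}.
\end{proof}

\subsection{Conclusion of the proofs}

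\begin{proof}[Proof of Theorem \ref{thm:main} for $\cA_n$]
By enlarging $C$ we may assume that $n$ is large. By Proposition \ref{prop:pattern}, it suffices to prove the estimate among the knots of $\cA_n$ with exactly $N$ cells, for each $N>\delta n$. Let $a_{n,N}$ be the number of these knots. Let $\mathcal R$ be the set of their rooted versions, so that $|\mathcal R|\le Na_{n,N}$.

Travel along a rooted knot, starting with the first strand of the root. Number the cells $1,\dots,N$ in the order in which their first strands are met. Flypes and switches preserve this numbering. So switching defines an action of $(\mathbb Z/2)^N$ on $\mathcal R$. Each orbit has $2^N$ members $K_A$, indexed by the set $A$ of positive cells.

Let $A\subset B$ with $|B\setminus A|=j$. Let $K^\circ$ be the knot obtained by replacing the cells in $B\setminus A$ with the single crossings described in ($*$). Then
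\[
d(K_B,\,K^\circ\#S_{17j})\le4j,\qquad d(K_A,\,K^\circ\#\oS_{17j})\le4j .
\]
So $K_B\#\oS_{17j}$ and $K_A\#S_{17j}$ are both within distance $4j$ of $K^\circ\#S_{17j}\#\oS_{17j}$. Every orbit is therefore a $(17,8)$-cube. By Lemma \ref{lem:cube}, the $(k,\gamma)$-additive members make up a proportion at most
\[
\rho=(2\gamma+1)\Bigl(\frac{34}k+\frac1{\sqrt N}\Bigr)
\]
of $\mathcal R$.

It remains to forget the roots. Call a knot \emph{symmetric} if two different cells give the same rooted knot. A non-symmetric knot has exactly $N$ rooted versions. So at most $\rho|\mathcal R|/N\le\rho\,a_{n,N}$ non-symmetric knots are $(k,\gamma)$-additive.

For a symmetric knot, the equivalence between two rootings permutes the cells non-trivially. It preserves their signs, and it preserves or reverses the cyclic order of their first strands. So the set $A$ of any rooted version is invariant under a non-trivial element of the dihedral group acting on $\{1,\dots,N\}$. There are fewer than $2N$ such elements, and each has at most $N/2+1$ cycles. Hence a proportion at most $4N2^{-N/2}$ of each orbit comes from symmetric knots. The number of symmetric knots is thus at most $4N^22^{-N/2}a_{n,N}$.

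The proportion we want is therefore at most $\rho+4N^22^{-N/2}$. Since $N>\delta n$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
For $k\ge2$, let $P_k$ be the alternating pretzel knot with $k$ columns of seven crossings and one column of two. Its standard diagram is tight, so it is prime. As Baader observed (see \cite[Section 4]{bh1}), one crossing change in the short column gives $S_k$, for a suitable choice of mirror image.

By Lemma \ref{lem:ineq}(b), a knot whose gaps with $P_k$ and with $\overline{P_k}$ are both at most $\gamma$ is $(k,\lceil\gamma\rceil+2)$-additive. Take $P=P_k$ with $k>2C(\lceil\gamma\rceil+3)/\varepsilon$, and apply Theorem \ref{thm:main}.
\end{proof}

\section{The road ahead}\label{sec:road}

The argument shows that symbionts exist without exhibiting a minimal unknotting sequence. For a given knot it does not even say whether $S_k$ or $\oS_k$ is the one that works. For the same reason it leaves room for exceptions: in each chain of switches, it cannot rule out a single knot with no symbiont. By \cite[Lemma 4.1]{bh2}, Conjecture \ref{conj:symb} reduces to knots with unknotting number one. A counting argument of the present kind does not reach them.

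We used alternation to know that switching preserves crossing number, and to know when two diagrams represent the same knot. Lemma \ref{lem:cube} needs neither fact. It applies to any family of knots that is mostly made up of large cubes.

\begin{question}
Does the proportion with a symbiont tend to $1$ among all prime knots of crossing number $n$? Does it do so among two-bridge knots?
\end{question}

The scale $\sqrt n$ in Corollary \ref{cor:most} comes from the fluctuation in the difference between the numbers of positive and negative cells. We know of no reason for it to be the true size of the gap.

\begin{question}
Does a typical knot in $\cA_n$ have a symbiont whose gap is proportional to $n$?
\end{question}

Finally, our symbionts are special knots, chosen because their unknotting numbers are known.

\begin{question}
If $K$ and $J$ are chosen independently and uniformly from $\cA_n$, does the probability that $u(K\#J)=u(K)+u(J)$ tend to $0$?
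\end{question}

\end{document}
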